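\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}{\medskip\noindent\textbf{Remark.}\rm}{\smallskip}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Pointwise estimates by truncation]{Pointwise estimates for semilinear elliptic inequalities by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pointwise estimates of Grigor'yan and Verbitsky for the inequalities associated with $-\cL u+Vu^q=f$ on a weighted manifold, where $q\neq0$, $f\ge0$, and $V$ has arbitrary sign. For all $q$ at once, the estimates are obtained by integrating a one-parameter family of instances of Kato's inequality.
\end{abstract}

\maketitle
\tableofcontents

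\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq}
-\cL u+Vu^q=f,\qquad q\in\mathbb R\setminus\{0\},
\end{equation}
in a domain $\Omega$ of $\mathbb R^n$ or of a weighted manifold. The operator $\cL$ is elliptic and in divergence form, with Green operator $G$ in $\Omega$. The data $V$ and $f$ are continuous, with $f\ge0$ and $f\not\equiv0$, and the sign of $V$ is unrestricted. Put
\[
h=Gf,\qquad \Phi(r)=\int_1^r s^{-q}\,ds .
\]
Grigor'yan and Verbitsky \cite[Theorem 3.1]{GV1} proved that, if $q>0$, every nonnegative supersolution of \eqref{eq} satisfies
\begin{equation}\label{intro}
h\,\Phi(u/h)\ge -G\bigl(\one_{\{u>0\}}h^qV\bigr),
\end{equation}
provided that $h$ is finite and the right-hand side is well-defined. If $q<0$, the reverse inequality holds for positive subsolutions that vanish at the boundary and at infinity. Solving for $u$ gives four explicit estimates, recalled in Theorem \ref{T1}; for instance, $u\ge h\,e^{-G(hV)/h}$ when $q=1$. Our aim is a simpler proof of this theorem under its original hypotheses.

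Several cases preceded \cite{GV1}, where a fuller history can be found. For $q=1$ and $V\ge0$ the estimate is due to Hansen and Ma \cite{HM}; see also \cite{GH}. For $q=1$ and signed $V$ it can be derived in relatively compact domains from the Feynman--Kac formula and Jensen's inequality. For $q>1$ and $V\le0$, the necessary condition \eqref{cond} below was found by Kalton and Verbitsky \cite{KV} up to a constant, and with the sharp constant, for the Laplacian, by Brezis and Cabr\'e \cite{BC}. For $0<q<1$ related lower bounds are due to Brezis and Kamin \cite{BK}.

The proof in \cite{GV1} extends a computation of \cite{BC}. It uses a Doob transform and the chain rule to derive a differential inequality for $h\Phi(u/h)$. This function may be singular where $u$ or $h$ vanishes. One therefore works first in relatively compact domains, regularizes $u$ or $h$ according to the sign of $q$, approximates $f$ by smoother functions, and removes these approximations case by case. The method was carried over to parabolic inequalities in \cite{MPS}. Later work reaches more general operators or nonlinearities, but for $V$ of one sign. The iteration method of \cite{GV2}, which applies a maximum principle on level sets of iterated potentials, needs $V\le0$ if $q>0$ and $V\ge0$ if $q<0$. The estimates of \cite{EN} need $V\ge0$.

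The idea of the present proof is as follows. Let $q>0$ and $t>0$. By Kato's inequality and the minimum principle,
\begin{equation}\label{idea}
\min(u,th)-\min(1,t)\,h\ \ge\ -G\bigl(\one_{\{u<th\}}Vu^q\bigr).
\end{equation}
This is a fact of linear theory, in which $Vu^q$ could be any continuous function. Now integrate \eqref{idea} against $q\,t^{-q-1}dt$. The left-hand side becomes $h\Phi(u/h)$. On the right, the unknown function cancels, because
\[
u^q\int_{u/h}^\infty q\,t^{-q-1}\,dt=h^q\qquad\text{wherever }u>0 .
\]
The result is \eqref{intro}. For $q<0$ the same argument is run on the sets $\{u>th\}$.

The quotient $u/h$ is never differentiated, so no Doob transform or regularization of $u$, $h$, $f$ is needed. The proof takes place directly in $\Omega$, and the four ranges of $q$ separate only when the final inequality is solved for $u$.

The ingredients are not new. Kato's inequality is from \cite{K}, the function $h\Phi(u/h)$ is the one used in \cite{BC,GV1}, and writing a concave function as a mixture of the truncations $\min(\cdot,t)$ is a classical device. The contribution here is the reduction of the theorem to \eqref{idea}, which we have not found in the literature.

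Section \ref{SecW} fixes the setting and Section \ref{SecMain} contains the statements. Section \ref{SecAux} recalls, with proofs, the two classical lemmas that we use. The main theorem is proved in Section \ref{SecT1}, and a variant with boundary data in Section \ref{SecT2}.

\section{Weighted manifolds}\label{SecW}

Let $M$ be a smooth Riemannian manifold, and let $m$ be a measure with a smooth positive density $\omega$ with respect to the Riemannian volume. The Laplace operator of $(M,m)$ is
\[
\cL u=\omega^{-1}\operatorname{div}(\omega\nabla u).
\]
Every smooth symmetric elliptic operator $\sum\partial_i(a_{ij}\partial_j)$ in a Euclidean domain is of this form: take the metric $(a_{ij})^{-1}$ and let $m$ be Lebesgue measure.

Throughout, $\Omega\subseteq M$ is a connected open set whose minimal positive Green function $G(x,y)=G^\Omega(x,y)$ is finite off the diagonal. In particular, $\Omega$ is not compact. We write
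\[
G\rho(x)=\int_\Omega G(x,y)\rho(y)\,dm(y).
\]
For signed $\rho$ this means $G\rho_+(x)-G\rho_-(x)$, which is called \emph{well-defined} if at least one of the two terms is finite. Limits as $y\to\partial_\infty\Omega$ are taken along sequences that leave every compact subset of $\Omega$. This amounts to approaching $\partial\Omega$ or the point at infinity of $M$.

Differential inequalities are understood weakly. For locally Lipschitz $z$ and locally bounded Borel $\rho$, the inequality $-\cL z\ge\rho$ means that
\[
\int\langle\nabla z,\nabla\eta\rangle\,dm\ge\int\rho\,\eta\,dm
\qquad\text{for all }0\le\eta\in C_0^1(\Omega).
\]

We use the following textbook facts; see \cite[Ch.~13]{G} and \cite[Chs.~3, 8, 9]{GT}. Here $U\Subset\Omega$ is a connected open set with smooth boundary.
\begin{itemize}
\item[(a)] For bounded Borel $\rho$, the function $G^U\rho\in C^1(U)\cap C(\overline U)$ vanishes on $\partial U$ and satisfies $-\cL G^U\rho=\rho$. There is an exhaustion $\{\Omega_k\}$ of $\Omega$ by such sets, and $G^{\Omega_k}(x,y)\uparrow G(x,y)$.
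\item[(b)] If $0\le f\in C(\Omega)$ and $Gf<\infty$, then $Gf\in C^1(\Omega)$ and $-\cL Gf=f$.
\item[(c)] If $z\in C(\overline U)$ is locally Lipschitz in $U$ and $-\cL z\ge0$, then $z\ge\min_{\partial U}z$.
\item[(d)] If $0\le u\in C^2(\Omega)$ and $-\cL u+bu\ge0$ with $0\le b\in C(\Omega)$, then $u>0$ in $\Omega$ or $u\equiv0$ (Hopf's maximum principle).
\end{itemize}

\section{Statements of the main results}\label{SecMain}

Write $\chi_u=\one_{\{u>0\}}$. The following is \cite[Theorem 3.1]{GV1}.

\begin{theorem}\label{T1}
Let $V,f\in C(\Omega)$, where $f\ge0$, $f\not\equiv0$, and $h=Gf<\infty$ in $\Omega$. Suppose that $u\in C^2(\Omega)$ satisfies in $\Omega$
\begin{align}
-\cL u+Vu^q&\ge f,\quad u\ge0, &&\text{if }q>0,\label{super}\\
-\cL u+Vu^q&\le f,\quad u>0, &&\text{if }q<0.\label{sub}
\end{align}
If $q<0$, suppose also that $u(y)\to0$ as $y\to\partial_\infty\Omega$. Assume that $G(h^qV)$, or $G(\chi_uh^qV)$ when $0<q<1$, is well-defined at every point. Then the following hold everywhere in $\Omega$.

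\smallskip
$(i)$ For $q=1$,
\[
u\ge h\exp\Bigl(-\frac{G(hV)}{h}\Bigr).
\]

$(ii)$ For $q>1$,
\begin{equation}\label{cond}
-(q-1)\,G(h^qV)<h,
\end{equation}
and
\[
u\ge h\Bigl[1+(q-1)\frac{G(h^qV)}{h}\Bigr]^{-\frac1{q-1}}.
\]

$(iii)$ For $0<q<1$,
\[
u\ge h\Bigl[1-(1-q)\frac{G(\chi_uh^qV)}{h}\Bigr]_+^{\frac1{1-q}}.
\]

$(iv)$ For $q<0$, inequality \eqref{cond} holds, and
\[
u\le h\Bigl[1-(1-q)\frac{G(h^qV)}{h}\Bigr]^{\frac1{1-q}}.
\]
\end{theorem}

\begin{remark}
The hypotheses on $f$ give $h>0$. The potentials involving $V$ may be infinite, in which case the bounds are read as limits.
\end{remark}

The same argument compares $u$ with an arbitrary positive superharmonic function.

\begin{theorem}\label{T2}
Let $V\in C(\Omega)$, and let $h\in C^2(\Omega)$ be positive with $f:=-\cL h\ge0$. Suppose that $u\in C^2(\Omega)$ satisfies \eqref{super} or \eqref{sub}, and that
\begin{equation}\label{bc}
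\liminf_{y\to\partial_\infty\Omega}\ (\operatorname{sign}q)\bigl(u(y)-h(y)\bigr)\ge0 .
\end{equation}
If $G(h^qV)$, or $G(\chi_uh^qV)$ when $0<q<1$, is well-defined at every point, then $(i)$--$(iv)$ hold.
\end{theorem}

For relatively compact $\Omega$ and $u,h\in C(\overline\Omega)$ this is \cite[Theorem 3.2]{GV1}, from which Theorem \ref{T1} is deduced there. Our proof of Theorem \ref{T1} does not use it.

\section{Some auxiliary material}\label{SecAux}

The first lemma is the usual minimum principle for Green potentials; compare \cite[Lemma 4.5]{GV1}.

\begin{lemma}\label{Lmin}
Let $z$ be locally Lipschitz in $\Omega$ with $\liminf_{y\to\partial_\infty\Omega}z(y)\ge0$. If $-\cL z\ge\alpha-\beta$, where $\alpha,\beta\ge0$ are locally bounded Borel functions, then
\[
G\alpha\le z+G\beta\quad\text{in }\Omega,
\]
the value $+\infty$ being allowed on either side.
\end{lemma}

\begin{proof}
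By (a), we may apply (c) to $z+G^{\Omega_k}\beta-G^{\Omega_k}\alpha$. This gives
\[
G^{\Omega_k}\alpha+\min_{\partial\Omega_k}z\le z+G^{\Omega_k}\beta\quad\text{in }\Omega_k .
\]
Let $k\to\infty$, using monotone convergence and $\liminf_k\min_{\partial\Omega_k}z\ge0$.
\end{proof}

The second is Kato's inequality \cite{K}, with its standard proof.

\begin{lemma}\label{Lkato}
If $w\in C^1(\Omega)$ and $-\cL w\le\rho$ with $\rho\in C(\Omega)$, then $-\cL(w_+)\le\one_{\{w>0\}}\rho$.
\end{lemma}

\begin{proof}
Let $\theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0\le\eta\in C_0^1(\Omega)$, test the inequality with $\theta(jw)\eta$ and discard the nonnegative term $j\theta'(jw)|\nabla w|^2\eta$:
\[
\int\theta(jw)\langle\nabla w,\nabla\eta\rangle\,dm\le\int\theta(jw)\rho\,\eta\,dm .
\]
Let $j\to\infty$, and recall that $\nabla(w_+)=\one_{\{w>0\}}\nabla w$ almost everywhere.
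\end{proof}

\section{Proof of Theorem \ref{T1}}\label{SecT1}

If $q\ge1$, then $u\not\equiv0$ because $f\not\equiv0$, and (d) with $b=V_+u^{q-1}$ gives $u>0$. Hence $\chi_u\equiv1$ unless $0<q<1$, and $G(\chi_uh^qV)$ is well-defined in all cases. Put
\[
\sigma=\operatorname{sign}q,\qquad W=\sigma V,\qquad r=u/h .
\]
Both \eqref{super} and \eqref{sub} say that $\sigma\cL u\le Wu^q-\sigma f$.

\medskip
\noindent\emph{Step 1: truncation at one level.} Fix $t>0$ and set
\[
w=\sigma(th-u),\qquad E_t=\{w>0\}=\{\sigma(t-r)>0\},\qquad c=\bigl(\sigma(t-1)\bigr)_+ .
\]
By (b), $w\in C^1(\Omega)$ and $-\cL w\le\sigma(t-1)f+Wu^q$. Since $f\ge0$, Lemma \ref{Lkato} gives
\begin{equation}\label{kato}
-\cL(w_+)\le cf+\one_{E_t}u^qW .
\end{equation}
Thus $z=th-w_+$ satisfies
\[
-\cL z\ge\bigl(tf+\one_{E_t}u^qW_-\bigr)-\bigl(cf+\one_{E_t}u^qW_+\bigr).
\]
If $q>0$, then $z=\min(u,th)\ge0$. If $q<0$, then $z\ge-u$, and $u$ tends to $0$ at $\partial_\infty\Omega$. In both cases Lemma \ref{Lmin} applies. Using $Gf=h$ and subtracting $th$ from both sides, we get
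\begin{equation}\label{key}
G\bigl(\one_{E_t}u^qW_-\bigr)\le G\bigl(\one_{E_t}u^qW_+\bigr)+(ch-w_+).
\end{equation}
The last term can be written as
\begin{equation}\label{layer}
ch-w_+=h\Bigl[\bigl(\sigma(t-1)\bigr)_+-\bigl(\sigma(t-r)\bigr)_+\Bigr]
=\sigma h\int_1^r\one_{\{\sigma(t-s)>0\}}\,ds .
\end{equation}

\medskip
\noindent\emph{Step 2: integration over the levels.} The measure $d\mu(t)=|q|\,t^{-q-1}dt$ on $(0,\infty)$ satisfies, for either sign of $q$,
\begin{equation}\label{mu}
\mu\{t:\sigma(t-s)>0\}=s^{-q}\qquad(s>0).
\end{equation}
Consequently, at every point of $\Omega$,
\begin{equation}\label{two}
\int\one_{E_t}u^q\,d\mu(t)=\chi_uh^q,
\qquad
\int(ch-w_+)\,d\mu(t)=\sigma h\,\Phi(r).
\end{equation}
Indeed, where $u>0$ the first integral equals $r^{-q}u^q=h^q$, and where $u=0$ its integrand vanishes. The second identity follows from \eqref{layer}, \eqref{mu} and Tonelli's theorem. Its integrand has one sign, and $\Phi(r)=\int_1^rs^{-q}ds$ is finite because $r$ can vanish only if $0<q<1$.

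Integrating \eqref{key} against $\mu$, we obtain from \eqref{two} and Tonelli's theorem
\[
G(\chi_uh^qW_-)\le G(\chi_uh^qW_+)+\sigma h\,\Phi(r).
\]
At each point one of the two potentials is finite, so we may subtract:
\begin{equation}\label{final}
\sigma\bigl(\Phi(r)+A\bigr)\ge0,\qquad\text{where }A=\frac{G(\chi_uh^qV)}{h}.
\end{equation}

\medskip
\noindent\emph{Step 3: solving for $r$.} If $q=1$, then $\Phi(r)=\ln r$ and \eqref{final} is $(i)$. Otherwise $r^{1-q}=1+(1-q)\Phi(r)$, and \eqref{final} becomes
\begin{align*}
r^{1-q}&\ge1-(1-q)A &&\text{if }0<q<1,\\
0<r^{1-q}&\le1-(1-q)A &&\text{if }q>1\text{ or }q<0 .
\end{align*}
The first line gives $(iii)$. In the second line, the positivity of the right-hand side is \eqref{cond}, and raising to the power $1/(1-q)$ gives $(ii)$ and $(iv)$. \qed

\section{Proof of Theorem \ref{T2}}\label{SecT2}

Keep the notation of Section \ref{SecT1}. If $q\ge1$, then again $u>0$ by (d). Indeed, $u\equiv0$ would force $f\equiv0$, and then \eqref{bc} and Lemma \ref{Lmin} with $z=-h$, $\alpha=\beta=0$ would give $h\le0$.

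Inequality \eqref{kato} used only $-\cL h=f\ge0$, so it still holds. This time take $z=ch-w_+$, for which $-\cL z\ge-\one_{E_t}u^qW$. Since $w=\sigma(t-1)h+\sigma(h-u)$, we have $z\ge-\bigl(\sigma(h-u)\bigr)_+$. By \eqref{bc}, Lemma \ref{Lmin} applies to $z$, and it yields \eqref{key}. Steps 2 and 3 are unchanged. \qed

\end{document}
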